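\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

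\title[Balanced multiples on symmetric varieties]{Kähler metrics with infinitely many balanced multiples on symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a compact Kähler metric with infinitely many balanced multiples is homogeneous.
We prove this for every smooth projective equivariant compactification of a semisimple group, in every polarization.
The proof covers all semisimple symmetric varieties, of any rank, provided that the isotropy algebra acts trivially on the polarization.
In each case the manifold is a Hermitian symmetric space.
\end{abstract}

\maketitle

\section{Introduction}

Cahen, Gutt and Rawnsley based their approach to Berezin quantization \cite{CGR} on the Bergman functions
\[ \rho_m=\sum_i |s_i|^2_{h^m} \]
of a positive Hermitian line bundle \((L,h)\), with curvature \(\omega\), over a compact manifold \(X\).
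Here \((s_i)\) is an orthonormal basis of \(H^0(X,L^m)\).
The metric \(m\omega\) is called \emph{balanced} if \(\rho_m\) is constant, and the quantization is called \emph{regular} if this holds for all large \(m\).
Homogeneous metrics on flag manifolds are regular.
Arezzo, Loi and Zuddas conjectured in \cite{ALZ} a strong converse: if \(m\omega\) is balanced for infinitely many \(m\), then \((X,\omega)\) is homogeneous.
They confirmed it for manifolds with a non-positive Kähler-Einstein metric, for toric Kähler-Einstein manifolds of dimension at most four, and for the blow-up metrics of Arezzo and Pacard.
Compactness is essential, since Cannas Aghedu and Loi found that the Burns-Simanca metric is regular \cite{CAL}.
We prove the conjecture here for compactifications of semisimple groups and symmetric spaces.

Fix a connected complex semisimple group \(G\), and a closed subgroup \(H\) whose Lie algebra \(\fh\) is the fixed point set of an involution of \(\fg\).
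Let \(X\) be a smooth projective \(G\)-variety with an open orbit \(G\cdot o=G/H\), and let \(L\) be an ample line bundle on \(X\).
The Lie algebra \(\fg\) acts on \(L\), so that \(\fh\) acts on the fiber \(L_o\) by a character.

\begin{thm}
\label{main}
Assume that \(\fh\) acts trivially on \(L_o\).
If \(\omega\in 2\pi c_1(L)\) is a Kähler metric such that \(m\omega\) is balanced for infinitely many \(m\), then \((X,\omega)\) is a Hermitian symmetric space of compact type.
\end{thm}

The assumption on \(L_o\) is automatic when \(\fh\) is semisimple, that is, when \(G/H\) has no Hermitian factor.
This includes the case of a semisimple group acted upon by left and right translations.
We do not suppose that \(\omega\) is invariant, that \(X\) is Fano, or that \(L\) is proportional to \(K_X^{-1}\).
For instance, any polarized metric on the wonderful compactification of a simple adjoint group of rank at least two has only finitely many balanced multiples.

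A metric as in the conjecture has constant scalar curvature, and a multiple of it is induced by a projective embedding.
When \(L\) is proportional to \(K_X^{-1}\), the conjecture is therefore a case of the homogeneity problem for Kähler-Einstein submanifolds of projective space.
Recent work on that problem concerns surfaces \cite{CL}, threefolds \cite{Three} and toric manifolds \cite{DSS}.
As in the work of Di Scala and Sombra \cite{DSS}, we encode the metric by a Laurent polynomial \(f\).
No Einstein equation is available to us, and two other inputs take its place.

The first input is that Calabi's diastasis \cite{Cal53} has no critical point other than its center.
This forces the logarithmic gradient of \(f\) to be birational.
Polynomials with this property are familiar from the study of linear precision and of maximum likelihood degree one \cite{GPS,CC}.
Using a theorem of Huh \cite{Huh}, we show that either \(f\) is a product of binomials, or it has a Weyl group invariant irreducible factor that is not a binomial.
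The second input is K-polystability.
Evaluating the scalar curvature on the complex zeros of such a factor shows that one of the slope inequalities of Ross and Thomas \cite{RT} is an equality, and a projective space splits off.
Products of binomials are identified by a theorem of Loos \cite{Loos}.

We do not settle the conjecture for arbitrary manifolds.
Among symmetric varieties, two cases escape the argument: groups with a central torus, and polarizations with a non-trivial isotropy character.
The first is excluded in Lemma~\ref{orbit}, which needs the Weyl group to have no invariant vector.
In the second, the moment map is no longer the logarithmic gradient of \(f\).

\section{Symmetric varieties, and their projectively induced metrics}

From now on \((X,L,\omega)\) satisfies the assumptions of Theorem~\ref{main}, and \(n=\dim X\geq 1\).
Since \(X\) is unirational, it is simply connected and \(H^1(X,\mathcal{O}_X)=0\).

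\subsection{Symmetric spaces}
\label{sec_sym}

We may suppose that \(G\) is simply connected and that \(\fh\) contains no non-zero ideal of \(\fg\).
Let \(\sigma\) be the involution, so that \(G^{\sigma}\) is the identity component of \(H\).
Choose a \(\sigma\)-stable maximal compact subgroup \(U\).
We write \(g\mapsto g^*\) for the antiholomorphic anti-involution of \(G\) which gives the adjoint in unitary representations of \(U\).

Let \(A\) be a \(*\)-stable torus, maximal among those on which \(\sigma\) is the inversion.
We denote by \(\fa\) its Lie algebra, by \(r\) its dimension, and by \(A_+\) its positive real part.
The restricted roots \(\gamma\) give a decomposition
\[ \fg=\fm\oplus\fa\oplus\bigoplus_{\gamma}\fg_{\gamma}, \qquad \fh=\fm\oplus\fn, \qquad \fn=\bigoplus_{\gamma>0}\{e+\sigma e\mid e\in\fg_{\gamma}\}. \]
An element \(a\in A\) is \emph{regular} if \(\gamma(a)^2\neq 1\) for every restricted root.
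In that case
\begin{equation}
\label{transverse}
\bigoplus_{\gamma}\fg_{\gamma}=\fn\oplus\Ad(a^{-1})\fn,
\end{equation}
so the product map \(G^{\sigma}\times A\times G^{\sigma}\to G\) is a submersion at \((1,a,1)\).

Let \(W\) be the restricted Weyl group.
It fixes no non-zero vector of \(\fa\).
The \(W\)-stable subspaces of \(\fa\) are the intersections of \(\fa\) with the \(\sigma\)-stable ideals of \(\fg\).
We use the Cartan decomposition \(G=UA_+G^{\sigma}\), and the following facts from \cite{Ric}.
\begin{itemize}
\item One has \(H=G^{\sigma}(A\cap H)\). In particular \(H\) is \(\sigma\)-stable.
\item Restriction identifies \(\bbC[G]^{G^{\sigma}\times G^{\sigma}}\) with \(\bbC[A/A\cap G^{\sigma}]^W\), and this is a polynomial ring.
\end{itemize}

\subsection{Balanced metrics as kernels}

By the expansion of \(\rho_m\) \cite{Zel,Lu}, the scalar curvature of \(\omega\) is constant.
Its isometries form a maximal compact subgroup of \(\Aut^0(X)\) by \cite{Cal85}.
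After moving \(\omega\) by an automorphism, we may thus suppose that \(\omega\) and \(h\) are \(U\)-invariant.

Fix \(m_0\) such that \(m_0\omega\) is balanced and \(L_0=L^{m_0}\) is very ample.
We embed \(X\) in the projective space of lines in \(V=H^0(X,L_0)^*\).
The Hermitian product of \(V\) is \(U\)-invariant, and defines a holomorphic section \(K(x,y)=\langle x,y\rangle\) of \(L_0\boxtimes\bar L_0\) over \(X\times\bar X\).
The balanced condition gives \(m_0\omega=i\partial\bar\partial\log K(x,x)\).
We set
\[ Q(x,y)=\frac{|K(x,y)|^2}{K(x,x)K(y,y)}\in[0,1], \]
so that \(Q(x,y)=1\) only for \(x=y\), and \(-\log Q\) is the diastasis.

The \emph{mixed Hessian} of \(K\) is the meromorphic matrix \(\mathbf{g}=(\partial_{x_i}\partial_{\bar y_j}\log K)\) on \(X\times\bar X\).
The meromorphic function
\begin{equation}
\label{scalar}
S=-\tr\left(\mathbf{g}^{-1}\,\partial_x\partial_{\bar y}\log\det\mathbf{g}\right)
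\end{equation}
restricts on the diagonal to the scalar curvature of \(m_0\omega\).
It is therefore constant on all of \(X\times\bar X\).
With this normalization,
\begin{equation}
\label{RR}
h^0(X,L_0^j)=\frac{(L_0)^n}{n!}\,j^n\left(1+\frac{S}{2j}+O(j^{-2})\right).
\end{equation}

\subsection{Invariant kernels as Laurent polynomials}

Let \(v\in V\) be a unit vector above \(o\).
By assumption it is fixed by \(G^{\sigma}\).
The function \(\Theta(g)=\langle gv,v\rangle\) is thus \(G^{\sigma}\times G^{\sigma}\)-invariant, and \(K(g_1v,g_2v)=\Theta(g_2^*g_1)\).
Writing \(v=\sum v_{\lambda}\) as a sum of weight vectors, we obtain the \(W\)-invariant function
\[ f=\Theta|_A, \qquad f(a)=\sum_{\lambda}\|v_{\lambda}\|^2a^{\lambda}. \]
The differences of the weights occurring in \(v\) generate the character lattice \(\Gamma\) of the torus \(T=A/A\cap H\).
Up to a character, \(f\) is a Laurent polynomial on \(T\).
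We view \(d\log f\) as a rational map from \(T\) to \(\fa^*\).

\begin{exa}
For \(\PGL_{r+1}\) inside the projective space of matrices, \(f\) is a power of the irreducible polynomial \(z_0+\cdots+z_r\), up to a character and a constant.
For \(\Sp_{2r}\) inside the Lagrangian Grassmannian of \(\bbC^{4r}\), it is proportional to a power of \(\prod_j(z_j+2+z_j^{-1})\).
These are the two patterns that will appear.
\end{exa}

The next lemma is a holomorphic version of the usual expression of invariant Kähler forms, for which see \cite{Del}.

\begin{lem}
\label{hessian}
Let \(\Psi\in\bbC[G]^{G^{\sigma}\times G^{\sigma}}\), let \(\psi=\Psi|_A\), and let \(a\in A\) be regular with \(\psi(a)\neq 0\).
\begin{enumerate}
\item The linear form \(\mu(\xi)=\frac{d}{dt}\big|_{t=0}\log\Psi(ae^{t\xi})\) vanishes on \(\fm\) and on each \(\fg_{\gamma}\), and equals \(d\log\psi(a)\) on \(\fa\).
\item In frames depending holomorphically on the regular element \(a\), the determinant of the mixed Hessian of \(\Psi(g_2^*g_1)\) at \((o,a^*o)\) is
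\[ u(a)\,\det\Hess\log\psi(a)\prod_{\gamma>0}\big(d\log\psi(a),\gamma\big)^{\dim\fg_{\gamma}}. \]
Here \((\cdot,\cdot)\) is induced by the Killing form, and \(u\) is a non-vanishing holomorphic function independent of \(\Psi\).
\end{enumerate}
\end{lem}

\begin{proof}
The form \(\mu\) vanishes on \(\fh\) and on \(\Ad(a^{-1})\fh\), so (1) follows from \eqref{transverse}.

The mixed Hessian is the bilinear form \(B(\eta,\xi)=\partial_s\partial_t|_{0}\log\Psi(ae^{s\eta}e^{t\xi})\).
By \eqref{transverse}, we can let \(\eta\) range over \(\fa\oplus\fn\) and \(\xi\) over \(\fa\oplus\Ad(a^{-1})\fn\).
One has \(B(\eta,\xi)-B(\xi,\eta)=\mu([\eta,\xi])\).
If \(\eta\in\fn\) or \(\xi\in\Ad(a^{-1})\fn\), then \(B(\xi,\eta)=0\) by invariance.
Together with (1), this shows that \(B\) is block diagonal.
The block on \(\fa\) is \(\Hess\log\psi\).
For \(e,e'\in\fg_{\gamma}\), and with \(\kappa\) the Killing form,
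\[ B\big(e+\sigma e,\Ad(a^{-1})(e'+\sigma e')\big)=\big(\gamma(a)-\gamma(a)^{-1}\big)\,\kappa(e,\sigma e')\,\big(d\log\psi(a),\gamma\big). \]
The form \(\kappa(e,\sigma e')\) is non-degenerate on \(\fg_{\gamma}\), which gives (2).
\end{proof}

\subsection{Products}

\begin{defn}
We say that \(f\) \emph{splits} if \(\fa=\fa_1\oplus\fa_2\), with \(\fa_1\) and \(\fa_2\) non-zero and \(W\)-stable, and if \(f\circ\exp\) is the product of a function on \(\fa_1\) and a function on \(\fa_2\).
\end{defn}

\begin{lem}
\label{product}
If \(f\) splits, and \(G=G_1\times G_2\) is the corresponding decomposition, then \((X,L,\omega)\) is the product of a \(G_1\)-variety and a \(G_2\)-variety, both satisfying the assumptions of Theorem~\ref{main}.
\end{lem}

\begin{proof}
The potential \(\log\|gv\|^2\) is invariant under \(U\times G^{\sigma}\), and equals \(\log f(b^2)\) at \(b\in A_+\).
By the Cartan decomposition, it is the sum of a function on \(G_1\) and a function on \(G_2\).
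The tangent spaces to the orbits of \(G_1\) and \(G_2\) thus form orthogonal parallel distributions on \(G/H\).
They extend to \(X\), which is simply connected with a real analytic metric.
By de Rham's theorem, \(X\) is a Kähler product \(X_1\times X_2\).
The vector fields of \(\fg_i\) are tangent to \(X_i\), hence constant along the other compact factor.
Finally \((L,h)\) is an exterior product, and \(\rho_m\) is the product of the two Bergman functions, so these are constant whenever \(\rho_m\) is.
\end{proof}

\section{Critical points}

The two lemmas of this section make no use of the group action.
Fix \(x,y\in X\), represented by unit vectors, and consider the rational function
\[ \phi(w)=\frac{K(w,x)}{K(w,y)}, \qquad |\phi(w)|^2=\frac{Q(w,x)}{Q(w,y)}. \]

\begin{lem}
\label{mean}
For every integer \(N\geq 1\) and every real number \(s\geq N/2\),
\[ \int_X\big(\phi(w)^N-\phi(y)^N\big)\,Q(w,y)^s\,\omega^n(w)=0. \]
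\end{lem}

\begin{proof}
Suppose that \(m\omega\) is balanced, and let \(B_m\) be the Bergman kernel of \(L^m\).
The sections \(B_m^{m_0}\) and \(K^m\) are proportional on the diagonal, hence on \(X\times\bar X\).
It follows that \(|B_m(w,y)|^2_{h^m}\) is a constant multiple of \(Q(w,y)^{m/m_0}\), and that \(\phi^NB_m(\cdot,y)\) is holomorphic for \(m\geq Nm_0\).
The reproducing property, applied to \((\phi^N-\phi(y)^N)B_m(\cdot,y)\), proves the identity for \(s=m/m_0\).
It therefore holds for an unbounded set of \(s\).

Let \(q\) be the real or the imaginary part of \(\phi^N-\phi(y)^N\).
The function \(|q|Q(\cdot,y)^{N/2}\) is bounded.
For \(s\geq N/2\), Fubini's theorem gives
\[ \int_Xq\,Q(\cdot,y)^s\omega^n=s\int_0^1t^{s-1}I(t)\,dt, \qquad I(t)=\int_{\{Q(\cdot,y)\geq t\}}q\,\omega^n, \]
with absolute convergence.
The data defining \(I\) are semialgebraic.
By \cite{CLR}, the function \(I\) is definable in the structure \(\bbR_{\mathrm{an},\exp}\), which is o-minimal \cite{DM}.
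In particular, the sets \(\{I>0\}\) and \(\{I<0\}\) are finite unions of points and intervals.

Suppose that \(I\) is not zero almost everywhere.
Then there are \(0<t_1<t_0\leq 1\) such that \(I\) vanishes almost everywhere on \(]t_0,1[\) and has a constant non-zero sign on \(]t_1,t_0[\).
As \(s\to+\infty\), the interval \(]0,t_1[\) contributes \(O(t_1^s)\) to \(\int t^{s-1}I\,dt\), which is negligible compared to the contribution of \(]t_1,t_0[\).
The integral is then non-zero for all large \(s\), contrary to the first paragraph.
\end{proof}

\begin{lem}
\label{critical}
If \(Q(x,y)\neq 0\) and \(x\) is a critical point of \(Q(\cdot,y)\), then \(x=y\).
\end{lem}

\begin{proof}
Set \(\Phi=\phi\,Q(\cdot,y)^{1/2}\).
Since \(|\phi(y)|^2=Q(x,y)\), Lemma~\ref{mean} with \(s=N/2\) gives
\begin{equation}
\label{small}
\int_X\Phi^N\omega^n=O\big(Q(x,y)^{N/2}\big).
\end{equation}

On the other hand, \(|\Phi|^2=Q(\cdot,x)\) attains its maximum \(1\) only at \(x\), and this maximum is non-degenerate.
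The function \(\Phi\) is smooth near \(x\).
Both \(Q(\cdot,x)\) and \(Q(\cdot,y)\) are critical at \(x\), so \(|\phi|^2\) is critical there too.
As \(\phi\) is holomorphic and \(\phi(x)\neq0\), we get \(d\phi(x)=0\), and then \(d\Phi(x)=0\).
The stationary phase formula with complex phase \cite[Theorem~7.7.5]{Hor} yields
\[ \left|\int_X\Phi^N\omega^n\right|\sim cN^{-n} \]
for some \(c>0\).
This is compatible with \eqref{small} only if \(Q(x,y)=1\).
\end{proof}

\begin{prop}
\label{birational}
The map \(d\log f:T\dashrightarrow\fa^*\) is birational.
\end{prop}

\begin{proof}
On \(A_+\), the Hessian of \(\log f\) is a covariance matrix of the weights of \(v\), and is positive definite.
Thus \(d\log f\) is generically finite, and the image of \(A_+\) is Zariski dense.
Take a general \(a_0\in A_+\).
All points of \(A\) in the same fiber as \(a_0\) are then regular.
It is enough to show that any such point \(a\) has the same image as \(a_0\) in \(T\).

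Let \(b\in A_+\) be the square root of \(a_0\), and set \(x=bv\) and \(y=(ab^{-1})^*v\).
Then \(K(x,y)=f(a)\neq 0\).
The derivative of \(\log Q(\cdot,y)\) at \(x\) along \(\xi\in\fg\) is
\[ 2\operatorname{Re}\left(\frac{\langle\xi x,y\rangle}{\langle x,y\rangle}-\frac{\langle\xi x,x\rangle}{\langle x,x\rangle}\right). \]
The two fractions are the values at \(\Ad(b^{-1})\xi\) of the forms \(\mu\) attached to \(a\) and \(a_0\) in Lemma~\ref{hessian}.
These forms coincide.
Since \(\fg\) spans \(T_xX\), Lemma~\ref{critical} shows that \(x\) and \(y\) are the same point of \(X\).
So \((aa_0^{-1})^*\) fixes \(o\), and every character in \(\Gamma\) is trivial on \(aa_0^{-1}\).
\end{proof}

\section{Factorization}

For a Laurent polynomial \(g\) on a torus, let \(M(g)\) be the complex vector space spanned by the differences of its exponents.
We have \(M(gg')=M(g)+M(g')\).
We say that \(g\) is \emph{full} if \(\dim M(g)\) is the dimension of the torus.
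Let \(\delta(g)\) be the degree of the rational map \(d\log g\), with \(\delta(g)=0\) if this map is not dominant.
On the trivial torus, we set \(\delta=1\).

If \(p\) is irreducible, we write \(Z_p\) for its zero set, and \(T_p\) for the subtorus whose Lie algebra is the annihilator of \(M(p)\).
Up to a character, \(p\) is a function on \(T/T_p\).

\begin{lem}
\label{gauss}
If \(p\) is irreducible and full, the Gauss map \(z\mapsto[dp(z)]\) from \(Z_p\) to \(\bbP(M(p))\) is dominant.
If \(g\) is any full Laurent polynomial, then \(\delta(g)\geq1\).
\end{lem}

\begin{proof}
In logarithmic coordinates, this is the Gauss map of a hypersurface in a vector space.
Its general fibers are therefore open subsets of affine subspaces \cite[\S2]{GH}.
They are also algebraic in the torus.
If they have positive dimension, then \(Z_p\) contains a coset of a non-trivial subtorus through its general point.
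There are only countably many subtori, so one of them stabilizes \(Z_p\), and \(p\) is not full.
The second assertion is the first one for the polynomial \(z_0-g(z)\) in one more variable.
\end{proof}

An irreducible factor \(p\) of \(f\) will be called \emph{maximal} if \(\dim M(p)\) is as large as possible.

\begin{lem}
\label{private}
Write \(f=p^dg\), where \(p\) is a maximal factor and does not divide \(g\).
Then \(g\) is not full.
For a general \(z\in Z_p\), the restriction \(g_z\) of \(g\) to the coset \(zT_p\) is full, and \(\delta(g_z)=1\).
\end{lem}

\begin{proof}
Choose a decomposition \(T=T'\times T_p\), and normalize \(p\) to be a function on \(T'\).
Let \(q\) be an irreducible factor of \(g\), and expand it as \(\sum_bq_b(z')z''^{\,b}\), with \(z'\in T'\) and \(z''\in T_p\).
Let \(b\) be a vertex of the convex hull of the exponents which occur, and suppose that \(p\) divides \(q_b\).
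If \(b\) is the only exponent, then \(p\) divides \(q\).
If it is not, then \(M(q)\supsetneq M(q_b)\supset M(p)\), which contradicts maximality.
So these coefficients do not vanish at a general point of \(Z_p\).
The Newton polytope of \(g_z\) is therefore the projection of that of \(g\), or equivalently of that of \(f\).
In particular \(g_z\) is full.

Consider the map
\[ E:Z_p\times\bbC^*\dashrightarrow\fa^*, \qquad E(z,\alpha)=d\log g(z)+\alpha\,dp(z). \]
Replace \(\alpha\) by \(\alpha/t\), and multiply the component of \(E\) along \(T'\) by \(t\).
As \(t\to0\), the resulting maps converge to \((\alpha\,dp(z'),d_{z''}\log g)\).
This limit has degree at least \(\delta(g_z)\) by Lemma~\ref{gauss}.
Non-degenerate solutions persist under perturbation, so \(\deg E\geq\delta(g_z)\).

Now fix a general \(\tau\in\fa^*\), and consider the system
\[ d\log g(z)+\alpha\,dp(z)=\tau, \qquad \alpha\,p(z)=\varepsilon. \]
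For \(\varepsilon=0\), it has \(\delta(g)\) non-degenerate solutions with \(\alpha=0\), and \(\deg E\) further ones with \(p(z)=0\).
They persist for \(\varepsilon=1/N\) with \(N\) a large integer, where they solve \(d\log(pg^N)=N\tau\).
Hence \(\delta(pg^N)\geq\delta(g)+\delta(g_z)\).

By \cite[Theorem~1]{Huh}, a general monomial function on a smooth closed \(r\)-dimensional subvariety \(Y\) of a torus has \((-1)^r\chi(Y)\) critical points.
Applied to the graph of a Laurent polynomial in \(T\times\bbC^*\), this shows that \(\delta\) depends only on the zero set.
So \(\delta(pg^N)=\delta(f)\), which is \(1\) by Proposition~\ref{birational}.
We conclude that \(\delta(g_z)=1\) and \(\delta(g)=0\), using Lemma~\ref{gauss} once more.
\end{proof}

To a maximal factor \(p\) we attach the annihilator \(\fb(p)\subset\fa\) of \(M(g)\).
It is non-zero by Lemma~\ref{private}, and \(p\) is the only factor of \(f\) which depends on these directions.
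Since \(f\) is full, \(M(p)\) separates the points of \(\fb(p)\).
As a consequence, the spaces \(\fb(p)\) attached to the various maximal factors are in direct sum.
They are permuted by \(W\).

\begin{lem}
\label{orbit}
If \(p\) is a maximal factor and \(Z_p\) is not \(W\)-stable, then \(\dim M(p)=1\).
\end{lem}

\begin{proof}
Let \(p_1=p,p_2,\ldots,p_l\) be the conjugates of \(p\), with \(l\geq2\), and set \(\fb_j=\fb(p_j)\).
Some reflection \(s\) sends \(\fb_1\) to another \(\fb_j\).
Then \(s-1\) has rank one and is injective on \(\fb_1\), so all the \(\fb_j\) are lines.

The space \(\fa_1=\bigoplus\fb_j\) is \(W\)-stable.
Let \(\fa_2\) be its \(W\)-stable complement, and \(W=W_1\times W_2\) the corresponding decomposition.
The group \(W_1\) permutes the lines \(\fb_j\) transitively.
For each \(j\), some element of \(W_1\) acts by \(-1\) on \(\fb_j\), for otherwise the sum over an orbit would be a non-zero \(W\)-invariant vector.
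This element preserves \(Z_{p_j}\) and is the identity on \(\fa_2\).
It follows that
\[ M(p_j)=\fb_j^*\oplus M_0, \]
with \(M_0\subset\fa_2^*\) independent of \(j\).

Restrict \(g=f/p_1^d\) to a general coset of \(T_{p_1}\) in \(Z_{p_1}\).
There, \(p_2\) is a monomial times a polynomial in a single primitive character \(y\).
As \(p_2\) is the only factor depending on \(\fb_2\), the component of \(d\log g_z\) along \(\fb_2\) is a rational function \(R(y)\), with a pole at each non-zero root of this polynomial.
Since \(\delta(g_z)=1\), the field \(\bbC(R)\) is algebraically closed in the function field of the coset.
Hence \(R\) has degree one, and there is a single root.

Let \(\xi\) span \(\fb_2\), with \(y(\exp t\xi)=e^t\).
The hypersurface \(Z_{p_1}\) dominates \(T/\exp\fb_1\), and \(p_2\) does not depend on \(\fb_j\) for \(j\neq2\).
We have thus proved that, for a general \(z\in\exp\fa_2\), the zeros of \(t\mapsto p_2(z\exp t\xi)\) form a single coset of \(2\pi i\bbZ\).
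This coset is stable under \(t\mapsto-t\), so it lies in \(\pi i\bbZ\) and does not depend on \(z\).
Therefore \(Z_{p_2}\) is stable under \(\exp\fa_2\), that is, \(M_0=0\).
\end{proof}

\begin{lem}
\label{cube}
Suppose that the maximal factors of \(f\) satisfy \(\dim M(p)=1\).
Then \(\Gamma\) has a basis \(x_1,\ldots,x_r\), permuted up to sign by \(W\), such that
\begin{equation}
\label{cosh}
f(\exp\xi)=\prod_{j=1}^r\cosh\left(\frac{x_j(\xi)}{2}\right)^{d_j}
\end{equation}
for some positive integers \(d_j\).
\end{lem}

\begin{proof}
Every factor is maximal, and has the form \(e^{x_j}-c_j\) with \(x_j\in\Gamma\) primitive.
The \(x_j\) are linearly independent, because each \(\fb(p)\) is non-zero.
They generate \(\Gamma\), and \(W\) permutes them up to sign.
The center of the Newton polytope of \(f\) and the vector \(d\log f(1)\) are \(W\)-invariant, so both vanish.
The first condition shows that \(f\circ\exp\) is proportional to \(\prod(e^{x_j/2}-c_je^{-x_j/2})^{d_j}\), and the second that \(c_j=-1\).
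Finally \(f(1)=1\).
\end{proof}

\section{Splitting off a projective space}

Throughout this section, \(f=p^df'\), where \(p\) is a maximal factor not dividing \(f'\), and \(\dim M(p)\geq2\).
By Lemma~\ref{orbit}, the hypersurface \(Z_p\) is \(W\)-stable.
We can thus write \(M(p)=\fa_1^*\), with \(\fa=\fa_1\oplus\fa_2\) a \(W\)-stable decomposition in which \(\fa_2\) may be zero.
Let \(G=G_1\times G_2\) be the corresponding decomposition, and set \(k=\dim G_1/G_1^{\sigma}\).

The hypersurface \(Z_p\) is not a coset of a subtorus.
Its general point is therefore regular, and \(W\) acts freely there.
The facts recalled in Section~\ref{sec_sym} then allow us to normalize \(p\) and \(f'\) to be the restrictions of \(G^{\sigma}\times G^{\sigma}\)-invariant functions \(\Theta_1\) and \(\Theta'\).
Here \(\Theta_1\) is a function on \(G_1\), and \(\Theta=\Theta_1^d\Theta'\).
Since \(H=G^{\sigma}(A\cap H)\), the divisor of \(\Theta_1\) descends to the open orbit of \(G\times G\) in \(X\times\bar X\).
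Let \(Z_1\) be its closure.
As \(H^1(X,\mathcal{O}_X)=0\), every line bundle on \(X\times\bar X\) is an exterior product, and we obtain
\[ K=K_1^d\,K', \qquad L_0=L_1^d\otimes L', \]
where \(K_1\) is an equation of \(Z_1\), and \(K_1(\cdot,y)\), \(K'(\cdot,y)\) are sections of \(L_1\), \(L'\).

Neither \(K_1\) nor \(K'\) vanishes on the diagonal.
So \(L_1\) and \(L'\) are globally generated, and we have morphisms to projective spaces
\[ \varphi_1:x\mapsto[K_1(x,\cdot)], \qquad \varphi':x\mapsto[K'(x,\cdot)]. \]
The dimension of the image of each of them is at least the rank of the corresponding mixed Hessian.
By Lemmas~\ref{hessian} and~\ref{gauss}, applied to \(G_1\), this rank is \(k\) for \(K_1\).
Moreover \(\varphi_1\) is constant on the orbits of \(G_2\).
A general fiber \(F\) of \(\varphi_1\) is thus smooth of dimension \(n-k\), with trivial normal bundle, and its components are closures of \(G_2\)-orbits.
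Its ideal is generated by sections of \(L_1\).

\begin{lem}
\label{curvature}
The restriction of \(m_0\omega\) to \(F\) has constant scalar curvature
\[ S_F=S-\frac{k(k+1)}{d}, \]
where \(S_F\) is understood to be zero if \(k=n\).
\end{lem}

\begin{proof}
We work near \((o,a^*o)\), for a general \(a\in Z_p\).
Take local coordinates \(x=(x_1,x_2)\) and \(y=(y_1,y_2)\) along the orbits of \(G_1\) and \(G_2\).
The function \(\Theta_1\) provides a reduced local equation \(\zeta(x_1,\bar y_1)\) of \(Z_1\), and \(K'\) is a unit.
Let \(C\) be the \(k\times k\) mixed Hessian of \(\zeta\).
It is the sum of \(\zeta^{-1}\) times a holomorphic matrix and \(\zeta^{-2}\) times a holomorphic matrix of rank at most one.
Its minors of size \(j\) therefore have poles of order at most \(j+1\).

We apply Lemma~\ref{hessian} to \(\Theta_1\) on \(G_1\).
The Gauss map of \(Z_p\) is generically an immersion modulo \(T_p\), by Lemma~\ref{gauss}.
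This says that \(\det\Hess\log p\), computed on \(\fa_1\), has a pole of order exactly \(\dim\fa_1+1\).
It also implies that \((d\log p,\gamma)\) has a simple pole for each restricted root \(\gamma\) of \(G_1\).
Hence \(\det C=\Delta\,\zeta^{-k-1}\), where \(\Delta(x_1,\bar y_1)\) is a unit, and \(C^{-1}\) is divisible by \(\zeta\).

Let \(\mathbf{g}_2\) be the mixed Hessian of \(K'\) in the variables \((x_2,\bar y_2)\).
By Lemma~\ref{private}, the restriction of \(f'\) to \(a\exp\fa_2\) is full.
The computation of Lemma~\ref{hessian} on \(G_2\), together with Lemma~\ref{gauss}, shows that \(\mathbf{g}_2\) is invertible at our general point.
The matrix \(\mathbf{g}\) differs from \((d\,C)\oplus0\) by the mixed Hessian of \(K'\), which is holomorphic.
Writing \(O(\zeta)\) for a holomorphic multiple of \(\zeta\), we deduce
\[ \mathbf{g}^{-1}=0\oplus\mathbf{g}_2^{-1}+O(\zeta), \qquad \det\mathbf{g}=d^k\Delta\,\zeta^{-k-1}\big(\det\mathbf{g}_2+O(\zeta)\big). \]
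Insert this in \eqref{scalar}, and use \(d\cdot\log\zeta=\log K-\log K'\).
Neither \(\zeta\) nor \(\Delta\) depends on \((x_2,\bar y_2)\), so along \(Z_1\) we find
\[ S=\frac{k+1}{d}\big(n-(n-k)\big)+S_2, \qquad S_2=-\tr\left(\mathbf{g}_2^{-1}\,\partial_{x_2}\partial_{\bar y_2}\log\det\mathbf{g}_2\right). \]

The rational function \(S_2\) is \(G\)-invariant, and is determined by \(\Theta'\).
The space \(\fb(p)\) is \(W\)-stable, so \(\Theta'\) does not depend on the corresponding factor of \(G\).
The restriction of \(S_2\) to \(A\) is therefore invariant under \(\exp\fb(p)\).
It is constant on \(Z_p\), and the translates of \(Z_p\) by \(\exp\fb(p)\) are dense.
So \(S_2\) is constant.
On the diagonal, it is the scalar curvature of the fibers of \(\varphi_1\).
\end{proof}

\begin{prop}
\label{projective}
If \(\fa_2\neq0\), then \(f\) splits.
If \(\fa_2=0\), then \(X\simeq\bbP^n\).
\end{prop}

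\begin{proof}
We use additive notation for line bundles.
Let \(\mathcal{X}\) be the blow-up of \(X\times\bbC\) along \(F\times\{0\}\), with exceptional divisor \(\mathcal{E}\simeq F\times\bbP^k\), and set \(\mathcal{L}_c=L_0-c\,\mathcal{E}\).
The line bundle \(\mathcal{L}_d=d(L_1-\mathcal{E})+L'\) is globally generated.
Thus \((\mathcal{X},\mathcal{L}_c)\) is an ample test configuration for rational \(c\in\,]0,d[\).

Its total weight in degree \(j\) is computed in \cite[\S4]{RT}.
As the normal bundle of \(F\) is trivial, for large and divisible \(j\) it equals
\[ -\sum_{i=1}^{cj}\chi\big(L_0^j\otimes\mathcal{O}_X/\mathcal{I}_F^i\big)=-\binom{cj+k}{k+1}\,\chi(F,L_0^j). \]
Comparing with \eqref{RR} and with its analogue on \(F\), we see that the Donaldson-Futaki invariant is a positive constant times
\[ c^{k+1}\left(\frac{k(k+1)}{c}+S_F-S\right). \]
By Lemma~\ref{curvature}, this tends to zero as \(c\to d\).
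The invariant is given by intersection numbers, so it is continuous in \(c\), and it is unchanged by passing to the ample model of a semiample test configuration \cite[\S3]{BHJ}.
The ample model of \((\mathcal{X},\mathcal{L}_d)\) is therefore a normal test configuration whose invariant is zero.

Since \(\omega\) has constant scalar curvature, \((X,L_0)\) is K-polystable \cite{BDL}.
This ample model is hence a product, and its central fiber is isomorphic to \(X\).
Now \(\mathcal{L}_d|_{\mathcal{E}}=L_0|_F\boxtimes\mathcal{O}(d)\) is ample.
So \(F\) is connected, and \(\mathcal{E}\) maps to the central fiber by a finite birational morphism, which must be an isomorphism.
We obtain \(X\simeq F\times\bbP^k\), which proves the second assertion, and also
\[ (L_0)^n=\binom{n}{k}d^k\,\big((L')^{n-k}\cdot F\big). \]

Expand \((L_0)^n=(dL_1+L')^n\).
All terms are non-negative, and \((L_1)^k\) is a positive integer multiple of \(F\).
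The equality above forces \((L_1)^j\cdot(L')^{n-j}=0\) for \(j<k\).
Therefore \((L')^{n-k+1}\cdot(L_0)^{k-1}=0\), and the image of \(\varphi'\) has dimension at most \(n-k\).

The space \(M(f')\) is \(W\)-stable, and it contains \(\fa_2^*\) because \(f\) is full.
Let \(G_3\supset G_2\) be the corresponding factor of \(G\).
By Lemmas~\ref{hessian} and~\ref{gauss}, the mixed Hessian of \(K'\) has rank at least \(\dim G_3/G_3^{\sigma}\).
This dimension is thus at most \(n-k\), so \(G_3=G_2\) and \(M(f')=\fa_2^*\).
If \(\fa_2\neq0\), then \(f=p^df'\) is a splitting.
\end{proof}

\section{Cubic lattices and Hermitian symmetric spaces}

By Lemma~\ref{product} and induction on the dimension, it remains to treat the case where \(f\) does not split.
The following statement therefore implies Theorem~\ref{main}.

\begin{thm}
Suppose that \(f\) does not split.
Then either \(r\geq2\) and \((X,\omega)\) is a projective space with a Fubini-Study metric, or \(f\) is given by \eqref{cosh} with equal exponents.
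In the second case, \(U\cdot o\) is a symmetric \(R\)-space, and \((X,\omega)\) is the Hermitian symmetric space of which it is a real form.
\end{thm}

\begin{proof}
If the maximal factors of \(f\) satisfy \(\dim M(p)\geq2\), then \(X\simeq\bbP^n\) by Proposition~\ref{projective}.
The metric \(\omega\) is invariant under a maximal compact group of automorphisms, so it is a Fubini-Study metric.

Otherwise Lemma~\ref{cube} applies.
The group \(W\) is transitive on the lines \(\bbC x_j\), for a union of orbits would split \(f\).
The exponents \(d_j\) thus have a common value \(d\).
The scalar product for which the \(x_j\) are orthonormal is \(W\)-invariant, so it comes from an invariant metric on \(\mathcal{R}=U\cdot o\).
Since \(H\) is \(\sigma\)-stable, \(\mathcal{R}\) is a compact symmetric space.
Its maximal torus through \(o\) is the compact part of \(T\).
The unit lattice of \(\mathcal{R}\) is then dual to \(\Gamma\), and is cubic.

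Loos proved that a compact symmetric space with a cubic unit lattice is a symmetric \(R\)-space \cite{Loos}.
By \cite{Tak}, such a space is a totally geodesic real form of a Hermitian symmetric space \(\mathcal{N}\) of compact type.
The transvections of \(\mathcal{R}\) extend to holomorphic isometries of \(\mathcal{N}\), so \(G\) acts on \(\mathcal{N}\).
The orbit of \(o\) is open, with isotropy algebra \(\fh\), and this algebra acts trivially on the canonical line at \(o\).
The Kähler-Einstein metric of \(\mathcal{N}\) is homogeneous, hence regular.
All that precedes therefore applies to \(\mathcal{N}\), and yields a Laurent polynomial \(f_{\mathcal{N}}\).
The corresponding lattice is again \(\Gamma\), because it is determined by \(\mathcal{R}\).

Decompose \(\mathcal{N}\), using Lemma~\ref{product}, into factors whose polynomials do not split.
None of them is a projective space with \(r\geq2\).
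Indeed, the corresponding factor of \(\mathcal{R}\) would be a totally geodesic real form of a complex projective space, hence a real projective space, which has rank one.
So \(f_{\mathcal{N}}\) has the form \eqref{cosh}, for a basis \(x'_1,\ldots,x'_r\) of \(\Gamma\) which \(W\) permutes up to sign.

We claim that the two bases agree up to order and signs.
If \(W\) is irreducible, both are orthogonal for the invariant scalar product, and \(\bbZ^r\) has only one such basis.
In general, \(W\) is a reflection group of signed permutations of the \(x_j\), transitive and without invariant vector, so it is of type \(B_r\) or \(D_r\).
The only reducible case is \(D_2\).
There, a basis of \(\bbZ^2\) permuted up to sign by \(W\) is, up to signs, \((a,b),(b,a)\) with \(a^2-b^2=\pm1\), and is again the standard one.
This proves the claim.
By transitivity, the exponents of \(f_{\mathcal{N}}\) also have a common value \(d'\), and
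\[ \log f=\frac{d}{d'}\log f_{\mathcal{N}} \quad\text{on } A_+. \]

By the Cartan decomposition, the Kähler potentials of \(X\) and \(\mathcal{N}\) on \(G/G^{\sigma}\) are proportional.
The metric \(\omega\) is thus locally symmetric on the open orbit, and by continuity on all of \(X\).
As \(X\) is compact and simply connected, it is a Hermitian symmetric space, homothetic to \(\mathcal{N}\).
\end{proof}

\end{document}
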